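\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,booktabs}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\title{The Exact Competitive Ratio of Fractionally Subadditive Maximization under an Incremental Knapsack Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well a single ordering of a ground set can approximate the maximum of a fractionally subadditive function for all knapsack capacities at once. For singleton values in $[1,M]$, Disser, Klimm, Lutz, and Weckbecker placed the best competitive ratio between $\max\{2.618,M\}$ and $\max\{3.293\sqrt M,2M\}$. We determine this ratio exactly for every $M\ge1$. It equals $8/3$ for $M=1$, equals $M$ for $M\ge4$, and consists of ten explicit pieces in total. The upper bound also applies to potential-based flows on parallel edges, where it is tight for $M>54/25$.
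\end{abstract}

\section{Introduction}

A network that is financed over many years has to be useful long before it is complete. Its planner must therefore choose an order of construction that is good for every budget along the way. We ask how much value this requirement can cost.

Let $E$ be a finite ground set with weights $w\colon E\to\mathbb R_{\ge0}$ and an objective $f\colon2^E\to\mathbb R_{\ge0}$. Writing $w(S)=\sum_{e\in S}w(e)$, the optimum for capacity $C$ is
\[
f^*(C):=\max\{f(S)\mid S\subseteq E,\ w(S)\le C\}.
\]
An \emph{incremental solution} is an ordering $\pi$ of $E$, and $\pi(C)$ denotes its longest prefix of weight at most $C$. The solution is \emph{$\rho$-competitive} if $f^*(C)\le\rho f(\pi(C))$ for all $C\ge0$. We work in the setting of Disser, Klimm, Lutz, and Weckbecker~\cite{DKLW}.

\begin{assumption}\label{ass}
The objective is monotone. It is \emph{$M$-bounded}, i.e., $f(\{e\})\in[1,M]$ for all $e\in E$. It is \emph{fractionally subadditive}, i.e., $f(A)\le\sum_i\alpha_if(B_i)$ whenever all $\alpha_i\ge0$ and $\sum_{i:e\in B_i}\alpha_i\ge1$ for all $e\in A$.
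\end{assumption}

The fractionally subadditive functions are the maxima of nonnegative additive functions~\cite{Feige}. They include coverage functions, weighted rank functions of independence systems, and potential-based flows on parallel edges (see~\cite{DKLW}). Let $\rho^*(M)$ be the best ratio that can be guaranteed under Assumption~\ref{ass}. With $\varphi$ the golden ratio, the main theorem of~\cite{DKLW} states that
\[
\max\{\varphi+1,M\}\le\rho^*(M)\le\max\{3.293\sqrt M,2M\}.
\]
A small instance already shows that the lower bound is not the answer.

\begin{example}
Take one element of weight $10$ and value $1$, two of weight $11$ and value $\sqrt M$, and two of weight $13$ and value $M$. Let $f(S)$ be the largest total value that $S$ collects within one of these three groups. A competitive solution starts with the lightest element. If it continues with the third group, it loses a factor of at least $2\sqrt M$ at $C=22$. If it continues with the second group, it loses this factor at $C=26$.
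\end{example}

\subsection{Our results}

We close the gap for all $M$. Throughout the paper, we write $x_i:=\rho^i/M$.

\begin{theorem}\label{thm:main}
Let $\rho,M\ge1$. Every instance satisfying Assumption~\ref{ass} has a $\rho$-competitive solution if and only if one of the following holds:
\begin{align}
&\rho\ge3, && x_1\ge1,\quad x_2\ge4,\quad x_3\ge25/2;\tag{I}\label{I}\\
&19/7\le\rho<3, && x_2\ge6,\quad x_3\ge17,\quad x_4\ge324/7;\tag{II}\label{II}\\
&8/3\le\rho<19/7, && x_3\ge18.\tag{III}\label{III}
\end{align}
\end{theorem}

Solving for the least $\rho$ gives the following.

\begin{corollary}
The best competitive ratio $\rho^*(M)$ is given by Figure~\ref{fig}. In particular, $\rho^*(1)=8/3$, and $\rho^*(M)=M$ if and only if $M\ge4$.
\end{corollary}

\begin{figure}[ht]
\centering
\begin{tabular}{ll@{\qquad\qquad}ll}
\toprule
range of $M$ & $\rho^*(M)$ & range of $M$ & $\rho^*(M)$\\
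\midrule
$[1,\,256/243]$ & $8/3$ & $[289/216,\,3/2]$ & $\sqrt{6M}$\\
$[256/243,\,M_1]$ & $(18M)^{1/3}$ & $[3/2,\,54/25]$ & $3$\\
$[M_1,\,M_2]$ & $19/7$ & $[54/25,\,625/256]$ & $(25M/2)^{1/3}$\\
$[M_2,\,M_3]$ & $(324M/7)^{1/4}$ & $[625/256,\,4]$ & $2\sqrt M$\\
$[M_3,\,289/216]$ & $(17M)^{1/3}$ & $[4,\,\infty)$ & $M$\\
\bottomrule
\end{tabular}
\caption{The exact competitive ratio. Here $M_1=\frac1{18}(\frac{19}7)^3\approx1.111$, $M_2=\frac7{324}(\frac{19}7)^4\approx1.173$, and $M_3=\frac1{17}(\frac{324}{119})^3\approx1.187$.}\label{fig}
\end{figure}

The many pieces arise because the ratio is decided by rounding effects near the start of the solution. Our algorithm begins with at most four phases, each of which adds a lightest set whose value exceeds a threshold. We order this set so that the part still missing contains disjoint blocks exceeding the earlier thresholds. The missing part then weighs at least as much as all earlier phases together. Once the solution has enough value for its weight, adding densest sets keeps it competitive to the end. In case~\eqref{III}, we may have to switch to densest sets early. As in~\cite{DKLW}, we make no claim about running time.

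Section~\ref{sec:ub} proves the upper bound, and Section~\ref{sec:lb} gives matching instances. Section~\ref{sec:flows} transfers the result to flows.

\subsection{Related Work}

The bounds of~\cite{DKLW} are, to our knowledge, the best previously known for this problem. We take three ideas from that paper: scaling the value of the solution, distributing the value of a set over its elements by duality, and using nearly equal weights in lower bounds.

For a growing cardinality constraint, Bernstein et al.~\cite{BDGH} gave a $(\varphi+1)$-competitive scaling algorithm for accountable objectives. Disser et al.~\cite{DKSW} proved a lower bound of $2.246$ using instances that, like ours, split into uniform groups. Disser and Weckbecker~\cite{DW} treated subadditive objectives with an algorithm that lengthens a phase when this improves its density. Our Lemma~\ref{lem:safe} adapts this idea and the golden-ratio calculation of~\cite{BDGH} to weights. Bienkowski et al.~\cite{BBB} used phases chosen by density to obtain the ratio $1.373$ for submodular objectives.

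For additive objectives and unknown capacity, Megow and Mestre~\cite{MM} gave instance-sensitive guarantees. Disser et al.~\cite{DKMS} obtained the tight ratio $2$ when items that do not fit may be discarded, which our model does not allow.

\section{Upper bound}\label{sec:ub}

Fix $\rho$ and $M$ satisfying \eqref{I}, \eqref{II}, or \eqref{III}. In case \eqref{III}, increase $M$ until $x_3=18$. Then divide $f$ by $M$, so that singleton values lie in $[x_0,1]$. We write $S+e$ and $S-e$ for adding and removing an element.

Since $f$ is a maximum of nonnegative additive functions, every set $S$ has \emph{shares} $\gamma\in[0,1]^S$ with $\gamma(S)=f(S)$ and $\gamma(A)\le f(A)$ for all $A\subseteq S$. For $q=w(S)/\gamma(S)$, the \emph{surplus order} sorts $S$ by nonincreasing $q\gamma_e-w(e)$. These numbers sum to zero, so
\begin{equation}\label{eq:surplus}
w(P)\le q\,\gamma(P)\quad\text{for every prefix $P$ of the surplus order.}
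\end{equation}
For $t\ge0$, define the nondecreasing functions
\[
W(t):=\min\{w(S)\mid f(S)>t\},\qquad p(t):=\min\{w(S)/f(S)\mid f(S)>t\},
\]
with $\min\emptyset=\infty$. We call the minimizers \emph{lightest} and \emph{densest sets for $t$}, respectively. Let $a:=W(0)$ be the least weight of an element. Put $W_i:=W(x_i)$ for $i\ge1$, and $Z_i:=a+W_1+\dots+W_i$.

We begin with two ways of splitting a set and their consequences for $W$.

\begin{lemma}\label{lem:split}
Let $k\ge1$ be an integer.
\begin{enumerate}
\item[(a)] If elements are collected by nonincreasing share until their total reaches $s$, or until it exceeds $s$, then the total is at most $\max\{k,\frac{k+1}ks\}$.
\item[(b)] Let $|A|\ge3$ and $s\ge2$, and let all proper subsets of $A$ have share at most $s$. Then $A$ splits into three nonempty parts, each of share at most $\frac23s$.
\end{enumerate}
\end{lemma}

\begin{proof}
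For (a), either at most $k$ elements are collected, or the last has share at most $s/k$. For (b), start from singletons and merge the two parts of least share while there are at least four parts. The three smallest parts have total share at most $s$, so the merged part has share at most $\frac23s$.
\end{proof}

\begin{lemma}\label{lem:W}
Let $s,t\ge0$, and let $k\ge1$ be an integer.
\begin{enumerate}
\item[(a)] $a\le p(t)$ and $t\,p(t)\le W(t)\le(t+1)p(t)$.
\item[(b)] Both $W(t+1)$ and $W(\max\{k,\frac{k+1}kt\})$ are at least $W(t)+a$. In particular, $W(k)\ge(k+1)a$.
\item[(c)] $W(t+\max\{k,\frac{k+1}ks\})\ge W(t)+W(s)$.
\item[(d)] If $t\ge s\ge2$, then $W(t+\frac23s)\ge W(t)+\frac13W(s)$ and $W(t+s)\ge W(t)+\frac23W(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the first inequality follows from $f(S)\le|S|$ and the second from the definitions. For the third, apply \eqref{eq:surplus} to the first prefix of a densest set whose share exceeds $t$.

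For the other claims, take a set attaining the left-hand side. In (b), remove an element of least share. In (c), remove the subset of share above $s$ given by Lemma~\ref{lem:split}(a). In (d), split an inclusion-minimal subset of share above $s$ by Lemma~\ref{lem:split}(b), and remove its heaviest part or its two heaviest parts. In each case, the remainder has share above $t$.
\end{proof}

\paragraph{Safe states.}
Call a sequence of distinct elements \emph{admissible} if any two consecutive prefixes $P,P'$ satisfy $w(P')\le W(\rho f(P))$. An admissible ordering of $E$ is $\rho$-competitive, since $C<W(\rho f(P))$ implies $f^*(C)\le\rho f(P)$. A \emph{state} $(Z,V)$ is \emph{reachable} if some admissible sequence has weight at most $Z$ and value at least $V$. A lightest element shows that $(Z_0,x_0)=(a,x_0)$ is reachable.

A chain $\emptyset=P_0\subseteq P_1\subseteq\dots\subseteq P_m=S$ \emph{fits} the state $(Z,V)$ if
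\begin{equation}\label{eq:fit}
Z+w(P_{j+1})\le W\bigl(\rho\max\{V,\gamma(P_j)\}\bigr)\quad\text{for all }j<m.
\end{equation}
If $(Z,V)$ is reachable and such a chain exists, then $(Z+w(S),f(S))$ is reachable: append $S$ along the chain, skipping elements already present. We omit $P_0$ when listing chains.

A state $(Z,V)$ with $V\ge1$ is \emph{safe} if
\[
Z\le\Bigl(1-\frac{V+1}{\rho V}\Bigr)W(\rho V).
\]
By Lemma~\ref{lem:W}(a), it suffices for this that
\begin{equation}\label{eq:safe}
Z\le\bigl((\rho-1)V-1\bigr)\,p(\rho V).
\end{equation}

\begin{lemma}\label{lem:safe}
If a safe state is reachable, then a $\rho$-competitive solution exists.
\end{lemma}

\begin{proof}
Let $(Z,V)$ be safe and reachable. If $W(\rho V)=\infty$, append the remaining elements in any order. Otherwise, let $Q$ be a densest set for $\rho V$, and put $p=p(\rho V)$, $V'=f(Q)$, and $\theta=\frac{V+1}{\rho V}$. For the prefixes $P_j$ of its surplus order and $y=\max\{V,\gamma(P_j)\}$, we have
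\[
w(P_{j+1})\le p(y+1)\le\theta\rho yp\le\theta W(\rho y).
\]
Hence these prefixes fit $(Z,V)$. Since $\rho\ge\varphi+1$, we have $2-1/\rho\le\rho-1$. Using $W(\rho V)\le w(Q)=pV'$ and $V'>\rho V$, we get
\[
Z+w(Q)\le\Bigl(2-\frac1\rho-\frac1{\rho V}\Bigr)pV'\le\bigl((\rho-1)V'-1\bigr)p .
\]
The new state is safe by \eqref{eq:safe}. Its value has grown by a factor of at least $\rho$, so the process terminates.
\end{proof}

Our task is therefore to reach a safe state. Whenever $(Z,V)$ is reachable, we may assume $W(\rho V)<\infty$. The first phase is simple.

\begin{lemma}
The state $(Z_1,x_1)$ is reachable.
\end{lemma}

\begin{proof}
Let $S$ be a lightest set for $x_1$, and let $e\in S$ have least share. Then $a+w(S-e)\le W_1$. In case \eqref{I}, we have $|S|\ge2$, so $\rho\gamma(S-e)\ge x_2/2\ge\max\{2,\frac32x_1\}$. Otherwise $x_1>2$ and $|S|\ge3$, so $\rho\gamma(S-e)\ge\frac{16}9x_1\ge x_1+1$. By Lemma~\ref{lem:W}(b), the chain $S-e,S$ fits $(a,x_0)$.
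\end{proof}

\paragraph{Adding a lightest set.}
Phase $i\ge2$ starts from $(Z_{i-1},x_{i-1})$. It has a target $x\le x_i$ and a parameter $r\in[8/3,\rho]$ such that $y_l:=x/r^{i-l}\ge x_l$ for $1\le l<i$. Unless stated otherwise, $x=x_i$.

Let $S$ be an inclusion-minimal lightest set for $x$. Its shares are positive, and we scale them down so that $\gamma(S)=x$. Now every nonempty $A\subseteq S$ has $f(A)>\gamma(A)$, and hence $w(A)\ge W(\gamma(A))$. Define the \emph{delay} of $P\subseteq S$ by
\[
D(P):=Z_{i-1}-w(S\setminus P),\qquad\text{so that}\qquad Z_{i-1}+w(P)=W(x)+D(P).
\]
A chain ending in $S$ fits the current state provided that
\begin{equation}\label{eq:delay}
D(P_1)\le0\qquad\text{and}\qquad W(x)+D(P_{j+1})\le W(\rho\gamma(P_j))\quad\text{for }j\ge1.
\end{equation}
If such a chain exists, we say that the phase \emph{succeeds}. In that case, $(Z_{i-1}+W(x),x)$ is reachable. The next two lemmas construct the end and the beginning of the chain.

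\begin{lemma}\label{lem:tail}
Let $x\ge i+4$. Suppose that a chain satisfying \eqref{eq:delay} ends in a set $U\subseteq S$ with $D(U)\le a+W_1$ and $r(\gamma(U)-1)\ge x+y_1+3$. Then the phase succeeds.
\end{lemma}

\begin{proof}
Put $p=p(x)$. Lemma~\ref{lem:W}(a) and $\sum_ly_l\le\frac35x$ give
\[
W(x)+D(U)\le(x+y_1+3)p,\qquad W(x)+D(S)\le(\tfrac85x+i+1)p\le r(x-1)p.
\]
Thus $W(x)+D(U')\le r(\gamma(U')-1)p$ holds for $U'=U$ and for $U'=S$. Add $S\setminus U$ one element at a time in its own surplus order. By \eqref{eq:surplus} and linear interpolation, the inequality holds for all intermediate sets $U'$. The predecessor of $U'$ has a share $y\ge\gamma(U')-1$ with $ry\ge x$. Hence $W(x)+D(U')\le ryp\le W(\rho y)$.
\end{proof}

\begin{lemma}\label{lem:head}
Let $x\ge i+4$ and $y_1\ge9/4$. Let $P,A\subseteq S$ be disjoint, where $A$ is inclusion-minimal with $\gamma(A)\ge y_1$. The phase succeeds in each of the following cases.
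\begin{enumerate}
\item[(A)] For some $e\in S\setminus(P\cup A)$, the set $U=(P\cup A)+e$ has $D(U)\le a+W_1$, and
\[
W(\rho\gamma(P))\ge W(x)+a,\qquad r\gamma(P+e)\ge x+y_1,\qquad r(\gamma(U)-y_1)\ge x+\tfrac43y_1.
\]
\item[(B)] The set $U=P\cup A$ has $D(U)\le W_1$, and
\[
r\gamma(P)\ge x+\tfrac23y_1,\qquad r(\gamma(U)-y_1)\ge x+y_1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Split $A$ by Lemma~\ref{lem:split}(b) into $B_1,B_2,B_3$ of nondecreasing weight. Let $U_2=U\setminus B_3$ and $U_1=U_2\setminus B_2$. Then $\gamma(U_1)\ge\gamma(U)-y_1$ and $\gamma(U_2)\ge\gamma(U)-\frac23y_1$. Put $Y=W(y_1)$, so that $w(A)\ge Y\ge\max\{W_1,3a\}$.

In case (A), use the chain $P,P+e,U_1,U_2,U$. Its delays are at most $0,a,\frac23Y,Y,Y+a$. The shares of $P+e,U_1,U_2$, multiplied by $r$, are at least $x+y_1$, $x+\frac43y_1$, and $x+\frac43y_1+1$.

In case (B), use the chain $P,U_1,U_2,U$. Its delays are at most $0,\frac13Y,\frac23Y,Y$. The shares of $P,U_1,U_2$, multiplied by $r$, are at least $x+\frac23y_1$, $x+y_1$, and $x+\frac43y_1$.

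In both cases, \eqref{eq:delay} follows from Lemma~\ref{lem:W} with $k=3$. Lemma~\ref{lem:tail} applies because $r(y_1-1)\ge3$.
\end{proof}

To find suitable sets, we partition $S$ as follows. Repeatedly merge two elements of total share less than $1$ into one, adding their weights and shares. The preceding lemmas apply to merged elements as well, as these have share at most $1$ and weight at least $a$. Sort the resulting $n>x$ elements by nonincreasing share. Let $e$ be the last one, $g$ its share, and $h$ the share of its predecessor. Then $h\ge\max\{g,\frac12\}$.

For $l=i-1,\dots,1$, choose a block $A_l$ with $\gamma(A_l)\ge y_l$ among the unused elements of $S-e$. Take it of minimum cardinality and, subject to this, of minimum share. Call the block \emph{low} if it consists of the last unused elements of $S-e$, and prefer a low block in case of ties. The blocks exist if $K:=x-\sum_ly_l\ge i-1$, which holds in all our applications because $K\ge\frac25x$. Let $P$ be the rest of $S-e$, and put $\omega_l=\gamma(A_l)-y_l$. Then
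\[
\gamma(P)=K-g-\sum_l\omega_l,\qquad D(P\cup A_1)\le W_1,\qquad D((P\cup A_1)+e)\le a+W_1.
\]

\begin{lemma}\label{lem:part}
Let $J(n):=n-1-\sum_{l=1}^{i-1}\lceil n/r^l\rceil$.
\begin{enumerate}
\item[(a)] The excess $\omega_l$ is smaller than every share in $A_l$.
\item[(b)] If $A_l$ is not low, then $\omega_l<1-h\le\min\{\frac12,1-g\}$.
\item[(c)] We have $|A_{i-1}|\le\lceil n/r\rceil$. If all blocks are low, then $\gamma(P)\ge\frac{J(n)}{n-1}(x-g)\ge\frac{J(n)}nx$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from minimum cardinality. In (b), some element of $A_l$ can be exchanged for an unused element of $S-e$ of strictly smaller share. This lowers the share by at most $1-h$ and must take it below $y_l$.

For (c), suppose that all blocks chosen before $A_l$ are low. The unused elements then form an initial segment, and the first $m$ of them have share at least $mx/n$. Thus $|A_l|\le\lceil ny_l/x\rceil$. If all blocks are low, $P$ is an initial segment with at least $J(n)$ elements. Finally, $g\le x/n$.
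\end{proof}

We need the following bounds on $J$.
\[
\begin{array}{ccll}
\toprule
r&i&\text{range}&\text{bound}\\
\midrule
3&2&n\ge5&J(n)\ge(n-1)/2\\
3&3&n\ge13&J(n)\ge0.36\,n\\
8/3&2&n\ge7&J(n)\ge(n-1)/2\\
19/7&3&n\ge18&J(n)\ge\max\{7n/18,\ 9(n-1)/22\}\\
19/7&4&n\ge47&J(n)\ge0.387\,(n-1)\\
\bottomrule
\end{array}
\]
The first three rows follow from $\lceil m/k\rceil\le(m+k-1)/k$ for $n\ge7$, $14$, and $11$, respectively. The remaining values of $J$ are $(2,3)$, $(5)$, and $(3,4,4,5)$. In the fourth row, $J(n)>0.4958n-3$ suffices for $n\ge30$, and the values for $n=18,\dots,29$ are
\[
7,8,8,9,9,9,10,10,11,12,12,13.
\]
In the last row, $J(n)>0.4458n-4$ suffices for $n\ge62$, and the values for $n=47,\dots,61$ are
\[
18,19,19,20,21,20,21,22,22,23,24,24,24,23,24.
\]

\begin{proposition}\label{prop:I}
In case \eqref{I}, a safe state is reachable.
\end{proposition}

\begin{proof}
Consider phase $i\in\{2,3\}$ with $r=3$, so that $y_1\ge4/3$. For $i=2$, Lemma~\ref{lem:part} gives $\gamma(P)\ge\min\{\frac23x-1,\frac25x\}=\frac25x$. Since $x_3\ge25/2$, it follows that $\rho\gamma(P)\ge\max\{5,\frac65x\}$. For $i=3$, the lemma gives $\gamma(P)\ge\min\{\frac59x-2,0.36x\}\ge(x+1)/3$. In both phases, $W(\rho\gamma(P))\ge W(x)+a$ by Lemma~\ref{lem:W}(b).

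Let $U=(P\cup A_1)+e$. We have $U=S$ for $i=2$ and $\gamma(U)\ge\frac23x-1$ for $i=3$. Either way, $3\gamma(U)\ge x+6y_1$. The block $A_1$ has at least two elements, and $\gamma(A_1)\le\frac32y_1$ by Lemma~\ref{lem:split}(a). Let $e'$ be its lightest element. The chain $P,P+e,P+e+e',U$ has delays at most $0,a,W_1,W_1+a$, where we use $W_1\ge2a$. Moreover,
\[
3\gamma(P+e)\ge x+\tfrac32y_1,\qquad3\gamma(P+e+e')\ge x+3y_1\ge x+\tfrac32y_1+1.
\]
So \eqref{eq:delay} holds by Lemma~\ref{lem:W} with $k=2$. For $i=3$, Lemma~\ref{lem:tail} completes the chain because $2x-6\ge\frac{10}9x+3$.

Finally, $Z_3\le(4+\frac{13}9x_3)p(x_4)\le(2x_3-1)p(x_4)$, so $(Z_3,x_3)$ is safe.
\end{proof}

\begin{proposition}\label{prop:II}
In cases \eqref{II} and \eqref{III}, the state $(Z_2,x_2)$ is reachable. In case \eqref{II}, a safe state is reachable.
\end{proposition}

\begin{proof}
In each phase, we use Lemma~\ref{lem:part} to verify (A) or (B) of Lemma~\ref{lem:head} with $A=A_1$. The inequality $W(\rho\gamma(P))\ge W(x)+a$ always comes from Lemma~\ref{lem:W}(b).

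\medskip\noindent\textbf{Phase 2, with $r=8/3$.}
Here $x\ge6$ and $\rho\cdot\frac37x\ge\max\{7,\frac87x\}$. Thus (A) holds if $\gamma(P)\ge\frac37x$ and $\gamma(P+e)\ge\frac{33}{64}x$, and (B) holds if $\gamma(P)\ge\frac{15}{32}x$ and $g\le\frac7{64}x$.

If $A_1$ is not low, then $\gamma(P)\ge\frac58x-1$ and $\gamma(P+e)\ge\frac58x-\frac12$, which gives (A). If $A_1$ is low, then $\gamma(P)\ge(x-g)/2\ge\frac37x$. This gives (A) for $g\ge x/32$, and (B) otherwise.

\medskip\noindent\textbf{Phase 3 in case \eqref{II}, with $r=19/7$.}
Here $x\ge17$, and $x_4\ge324/7$ gives $\rho\cdot\frac7{18}x\ge\max\{18,\frac{19}{18}x\}$. We have $K>0.4958x$ and $K-\omega_2\ge K-1\ge0.4352x$. The latter implies the last inequality of (A), and also that of (B) if $g\le x/60$. Consequently,
\begin{align*}
&\text{(A) holds if }\gamma(P)\ge\tfrac7{18}x\text{ and }\gamma(P+e)\ge0.4185x,\\
&\text{(B) holds if }\gamma(P)\ge0.4018x\text{ and }g\le x/60.
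\end{align*}
The two requirements for (A) follow, respectively, from
\begin{equation}\label{eq:excess}
\omega_1+\omega_2+g\le0.1069x\qquad\text{and}\qquad\omega_1+\omega_2\le0.0773x.
\end{equation}
Lemma~\ref{lem:split}(a) gives $\omega_1\le y_1/3<0.0453x$. If $A_2$ is not low, this and Lemma~\ref{lem:part}(b) imply \eqref{eq:excess}.

Suppose that $A_2$ is low and $A_1$ is not. Then $\omega_2+\omega_1<h+(1-h)=1$. This gives the second part of \eqref{eq:excess}, and also the first if $g\le x/21$. If $g>x/21$, then $n\le20$ and $\omega_1<1-g<\frac15$. The final segment $A_2+e$ has at most $\lceil7n/19\rceil+1\le\frac9{20}n$ elements, so $\gamma(P)\ge\frac{11}{20}x-y_1-\frac15\ge\frac7{18}x$. Again (A) holds.

If both blocks are low, then $\gamma(P)\ge\max\{\frac7{18}x,\frac9{22}(x-g)\}$. This gives (A) for $g\ge x/60$, and (B) otherwise.

\medskip\noindent\textbf{Phase 4 in case \eqref{II}, with $r=19/7$.}
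Here $x>46$ and $K>0.4458x$. Condition (A) follows from
\[
\gamma(P)\ge0.377x,\qquad\gamma(P+e)\ge0.387x,\qquad K-2\ge0.393x,
\]
where the first inequality gives $r\gamma(P)\ge x+1$. The third inequality is immediate. If some block is not low, the first two follow from $\gamma(P)\ge K-3$ and $\gamma(P+e)\ge K-\frac52$. Otherwise, they follow from $\gamma(P)\ge0.387(x-g)$ and $g\le x/47$.

Finally, $Z_4\le(5+1.555x_4)p(x_5)\le(\frac{12}7x_4-1)p(x_5)$, so $(Z_4,x_4)$ is safe.
\end{proof}

\paragraph{Ratios below $19/7$.}
For the rest of this section, we are in case \eqref{III} and \emph{assume that no safe state is reachable}. We first derive constraints on the weights from the fact that densest sets do not lead to a safe state. These constraints will force phases 3 and 4 to succeed, which gives a contradiction.

We have $x_3=18$, $x_2\le27/4$, and $2<x_1\le81/32$. In particular, $W(27/8)\ge Z_1$ by Lemma~\ref{lem:W}(b). By \eqref{eq:safe}, our assumption has the following consequence.
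\begin{quote}
$(*)$ Let $Q$ be a densest set for $t\ge1$, and let $t\le t'\le\rho f(Q)$. No chain ending in $Q$ fits a reachable state $(Z,V)$ with $Z\le((\rho-2)f(Q)-1)\,p(t')$.
\end{quote}
We also use an averaging bound. Number the $n$ elements of a set $S$ by nonincreasing share. The sequence $(1-\gamma_l)_l$ is a nonnegative combination of indicators of final segments, so every $I\subseteq\{1,\dots,n\}$ satisfies
\begin{equation}\label{eq:avg}
\gamma(I)\ge|I|-(n-\gamma(S))\max_l\frac{|I\cap\{l,\dots,n\}|}{n-l+1}.
\end{equation}

\begin{lemma}\label{lem:N1}
We have $Z_1<2a+2p(3)$, $Z_2>\frac47W_3$, and $a>0.66\,p(18)$.
\end{lemma}

\begin{proof}
Since $(Z_1,x_1)$ and $(Z_2,x_2)$ are not safe, we have $Z_1>(1-\frac1\rho-\frac\rho{18})W_2\ge\frac{103}{216}W_2$ and $Z_2>\frac{41}{72}W_3$. Hence
\begin{equation}\label{eq:Z1}
Z_1>\tfrac{103}{319}Z_2>3.3\,p(18).
\end{equation}
Let $Q$ be a densest set for $3$, let $p=p(3)$, and let $P_j$ be the prefixes of its surplus order. By $(*)$, they do not fit $(a,x_0)$. So for some $j$ and $y=\gamma(P_j)$,
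\[
W_1\le W(\rho\max\{x_0,y\})<a+p(y+1).
\]
Suppose that $j\ge2$, so that $2a\le py$. If $y\ge9/8$, then $W(\rho y)\ge\frac83py\ge a+p(y+1)$, a contradiction. If $y<9/8$, then $Z_1<p(2y+1)\le3.25p$, contradicting \eqref{eq:Z1}. Thus $j\le1$ and $y\le1$, which proves the first claim. Together with \eqref{eq:Z1}, it gives $a>0.65\,p(18)$.

Suppose that $Z_2\le\frac47W_3$. Now let $Q$ be a densest set for $18$ and $p=p(18)$. Let $P$ be the first prefix of its surplus order with share above $7$, and let $e\in P$ have least share. Consider the chain consisting of $P-e$, $P$, and all later prefixes. We have $w(P-e)\le8p-a\le\frac37\cdot18p$. Every other member weighs at most $\frac87py\le\frac37p\rho y$, where $y$ is the share of its predecessor. So the chain fits $(Z_2,x_2)$. This contradicts $(*)$, as $Z_2\le\frac47pf(Q)\le(\frac23f(Q)-1)p$.

Hence $Z_2>\frac47W_3\ge\frac{72}7p(18)$. Now \eqref{eq:Z1} improves to $Z_1>3.32\,p(18)$, and the last claim follows from the first.
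\end{proof}

\begin{lemma}\label{lem:N2}
We have $W_2<Z_1+3p(7)$. Consequently,
\begin{equation}\label{eq:Z2}
Z_2<2Z_1+3p(7)<4a+7p(7).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $W_2\ge Z_1+3p(7)$. Put $t=x_2$ if $Z_1\le\frac72p(7)$, and $t=7$ otherwise. Let $Q$ be a densest set for $t$ and $p=p(t)$.

We first check that $Z_1\le((\rho-2)f(Q)-1)p(7)$. For $t=x_2$, this follows from $(\rho-2)x_2-1=17-2x_2\ge\frac72$. For $t=7$ and $|Q|\ge9$, Lemma~\ref{lem:N1} gives $Z_1\le(\frac29f(Q)+2)p$, which suffices. For $t=7$ and $|Q|=8$, the triples $\{1,3,5\}$ and $\{2,4,6\}$ have share above $18/7>x_1$ by \eqref{eq:avg}. Then $Z_1\le\frac12pf(Q)$, which also suffices.

To contradict $(*)$, it remains to find a chain ending in $Q$ that fits $(a,x_0)$ or $(Z_1,x_1)$. Let $P$ consist of the first four elements in surplus order, and write $\gamma(P)=4d$. Then $4a\le w(P)\le4dp$, so $d>0.66$. After $P$, we follow the surplus order. These later steps satisfy \eqref{eq:fit} whenever $Z\le4dp$, because $y\ge4d$ implies $\rho y>7$ and $Z+p(y+1)\le p(2y+1)\le W(\rho y)$.

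\medskip\noindent\textbf{Case 1: $Z_1>4dp$.}
Start from $(a,x_0)$. Let $P_2$ and $P_3$ consist of the two and three elements of $P$ of largest share. Then
\begin{gather*}
a+w(P_2)\le4dp-a<W_1,\qquad a+w(P_3)<Z_1\le W(27/8),\\
a+w(P)<Z_1+a\le W(35/8).
\end{gather*}
Since $2\rho d>27/8$ and $3\rho d>35/8$, the chain can begin with $P_2,P_3,P$.

\medskip\noindent\textbf{Case 2: $Z_1\le4dp\le3p+a$.}
Start from $(Z_1,x_1)$, and let $e\in P$ have least share. Then $Z_1+w(P-e)\le Z_1+3p\le W_2$. Moreover, $Z_1+w(P)\le8dp\le W(\max\{x_2,8d\})$. Here we use that $t=7$ implies $4dp\ge Z_1>\frac72p$, and hence $8d>7$. Since $\rho\gamma(P-e)\ge8d$, the chain can begin with $P-e,P$.

\medskip\noindent\textbf{Case 3: $Z_1\le4dp$ and $4dp>3p+a$.}
Start from $(Z_1,x_1)$, and let $e$ be the heaviest element of $P$. Again $w(P-e)\le3p$. The share $y=\gamma(P-e)\ge4d-1$ exceeds $2+a/p$, so $\rho y>7$. Using $a\le p$, we obtain
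\[
Z_1+w(P)\le2a+2p+p(y+1)\le\tfrac83py\le W(\rho y).
\]
So the chain can begin with $P-e,P$.
\end{proof}

\begin{lemma}\label{lem:N4}
For $\tau:=144/19$, we have $W(\tau)\ge W_2+a$.
\end{lemma}

\begin{proof}
Suppose not, and let $S$ be a lightest set for $\tau$. The last two lemmas give
\[
w(S)<3a+5p(7)\le(3/|S|+5/\tau)\,w(S),
\]
which forces $|S|=8$. Any three elements of $S$ therefore have share above $\tau-5>x_1$. Let $P_j$ consist of the $j$ elements of largest share, so that $\rho\gamma(P_j)\ge j\tau/3$. We have
\begin{gather*}
Z_1+w(P_3)\le W(\tau)-a<W_2,\qquad Z_1+w(P_4)\le W(\tau),\\
Z_1+w(P_5)\le W(\tau)+a\le W(\tfrac43\tau),\qquad Z_1+w(S)\le W(\tau+x_1+2)\le W(\tfrac53\tau).
\end{gather*}
So the chain $P_3,P_4,P_5,S$ fits $(Z_1,x_1)$, and $(Z,\tau)$ is reachable for $Z=Z_1+W(\tau)$.

Let $Q$ be a densest set for $\rho\tau>20.2$, and let $p=p(\rho\tau)$. As $(Z,\tau)$ is not safe,
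\[
11.6\,p<Z<2Z_1+a+3p<5a+7p\le12p.
\]
In particular, $a>0.92p$. Let $P$ consist of the first nine elements of $Q$ in surplus order, and write $\gamma(P)=9d$, so that $a\le dp$. Let $e\in P$ have least share. We show that $P-e$, $P$, and the later prefixes fit $(Z,\tau)$.

First, $Z+w(P-e)\le4a+16p\le20p$. Next, if $d\le0.94$, then $Z+w(P)\le(7+14d)p\le20.2p$. If $d>0.94$, any four elements of $P$ have share above $3.46>27/8$. Taking the four lightest gives $Z_1\le4dp$, and hence
\[
Z+w(P)\le(18d+3)p\le\tfrac{64}3dp\le\rho\gamma(P-e)\,p.
\]
In every later step, the predecessor has share $y\ge9d>8$, and $Z+p(y+1)\le\frac83py$. The chain therefore fits. This contradicts $(*)$, since $12\le\frac23f(Q)-1$.
\end{proof}

We now run phases 3 and 4 with $r=8/3$ and targets $18$ and $48$. In both, $y_1=81/32$ and $y_2=27/4$. We do not merge elements, and we number the $n$ elements of $S$ by nonincreasing share.

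\begin{lemma}
Phase 3 succeeds.
\end{lemma}

\begin{proof}
We first rule out $n\ge20$ by showing that it implies $Z_2\le\frac47W_3$, contrary to Lemma~\ref{lem:N1}. We use \eqref{eq:Z2} and $p:=p(7)\le W_3/18$.

If $n\ge22$, then $Z_2<(\frac4{22}+\frac7{18})W_3<\frac47W_3$. If $n=20$, the five triples $\{l,l+5,l+10\}$ with $l\le5$ have share at least $21/8>y_1$ by \eqref{eq:avg}. Thus $5Z_1\le W_3$ and $Z_2<\frac{17}{30}W_3$.

If $n=21$, the triples $\{1,6,8\}$ and $\{2,7,9\}$ have share at least $2.55>y_1$. If also $\gamma(\{3,4,5\})\ge y_1$, then $3W_1+12a\le W_3$. Combining the two bounds in \eqref{eq:Z2} with coefficients $\frac25$ and $\frac35$ gives
\[
Z_2<\tfrac45W_1+\tfrac{16}5a+\tfrac{27}5p\le\tfrac{17}{30}W_3.
\]
Otherwise $\gamma_5<27/32$, and the set $R$ of the $15$ elements outside the first two triples has share above $12.5$. Then $a\le w(R)/15$, $p\le w(R)/12.5$, and $2W_1\le W_3-w(R)$. The two bounds in \eqref{eq:Z2} give $Z_2<W_3-\frac{47}{75}w(R)$ and $Z_2<\frac{62}{75}w(R)$. Hence $Z_2<\frac{62}{109}W_3<\frac47W_3$.

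So $n=19$. Suppose that $\gamma(\{1,\dots,7\})\ge27/4$, so that these seven elements weigh at least $W_2$. Take $A=\{11,12,13\}$, $P=\{8,9,10,14,\dots,18\}$, and $e=19$. By \eqref{eq:avg}, we have $\gamma(A)\ge8/3$, $\gamma(P)\ge43/6>19/r$, $\gamma(P+e)\ge8$, and $\gamma((P\cup A)+e)\ge11$. Thus Lemma~\ref{lem:head}(A) applies.

Otherwise, $\gamma(\{1,\dots,l\})<\frac{27}{28}l$ for all $l\ge7$. The first eight elements have share at least $\frac8{19}\cdot18=\tau$, so they weigh at least $W_2+a$ by Lemma~\ref{lem:N4}. Take $P=\{9,\dots,16\}$ and $A=\{17,18,19\}$. Then $\gamma(A)>18/7$, $\gamma(P\cup A)>72/7$, and $\gamma(P)>\frac8{11}\cdot\frac{72}7>7.48$. Thus Lemma~\ref{lem:head}(B) applies.
\end{proof}

\begin{proposition}\label{prop:III}
In case \eqref{III}, a safe state is reachable.
\end{proposition}

\begin{proof}
Continue to assume the contrary. Consider phase 4, and put $q=W(48)/48\ge p(7)$. The reachable state $(Z_3,18)$ is not safe, so $Z_3>29q$. Lemma~\ref{lem:N1} gives $Z_3<\frac{11}4Z_2$, and hence $Z_2>10.54q$. We use these two bounds to rule out $n\ge50$.

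If $n\ge55$, then \eqref{eq:Z2} gives $Z_2<(\frac{192}{55}+7)q<10.5q$. If $51\le n\le54$, the thirteen triples $\{l,l+13,l+26\}$ with $l\le13$ have share at least $18/7$ by \eqref{eq:avg}. As $W_1\ge3a$, we get $48q\ge13W_1+12a\ge\frac{51}4Z_1$. Then \eqref{eq:Z2} gives $Z_2<10.53q$.

If $n=50$, the first nine elements form three triples of share at least $y_1$. The odd and the even indices in $\{10,\dots,47\}$ each have share at least $18$ by \eqref{eq:avg}, and three elements remain. Hence $2W_3+3Z_1\le48q$. With $Z_1\le4q$, this gives
\[
Z_3<2Z_1+3q+W_3\le27q+\tfrac12Z_1\le29q.
\]

So $n=49$. The sets $\{1,\dots,7\}$ and $\{30,\dots,48\}$ have shares at least $27/4$ and $18$, and therefore total weight at least $W_2+W_3$. Take $A=\{8,9,10\}$, $P=\{11,\dots,29\}$, and $e=49$. By \eqref{eq:avg}, we have $\gamma(A)\ge y_1$, $\gamma(P)>18.5>49/r$, $\gamma(P+e)\ge19$, and $\gamma((P\cup A)+e)\ge22$. The phase succeeds by Lemma~\ref{lem:head}(A).

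Finally, \eqref{eq:Z2} and Lemma~\ref{lem:W}(a) give
\[
Z_3+W(48)\le(11+19+49)\,p(48\rho)\le\bigl(48(\rho-1)-1\bigr)\,p(48\rho).
\]
We have reached a safe state, a contradiction.
\end{proof}

Lemma~\ref{lem:safe} and Propositions~\ref{prop:I}, \ref{prop:II}, and~\ref{prop:III} prove that the conditions of Theorem~\ref{thm:main} are sufficient.

\section{Lower bound}\label{sec:lb}

We keep the scaling in which singleton values lie in $[x_0,1]$. Our instances consist of disjoint groups $G_0,\dots,G_s$ with $N$ elements in total. Each group $G$ has a \emph{density} $d_G\in(0,1]$. We set
\[
f(S)=\max\Bigl\{x_0,\ \max_Gd_G|S\cap G|\Bigr\}\quad\text{for }S\ne\emptyset,\qquad w(e)=1+(N+1)^{l-s-1}\quad\text{for }e\in G_l,
\]
and $f(\emptyset)=0$. This objective is a maximum of nonnegative additive functions, so $Mf$ satisfies Assumption~\ref{ass}.

We write $[k,v]$ for a group of $k$ elements and density $v/k$. The first group is always $G_0=[1,x_0]$ and the last is always $[19,19]$. We list only the groups in between. A \emph{ladder} from a group $H$ is a run of consecutive groups of size $|H|$ with densities $\min\{1,(1+\varepsilon)^ld_H\}$ for $l=0,1,\dots$. It starts with $H$ and ends at density $1$.

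Put $\xi_i=(1+\varepsilon)^ix_i$, so that $\rho\xi_i<\xi_{i+1}$. We choose $\varepsilon>0$ so small that all strict upper bounds assumed on the $x_i$ and on $\rho$ also hold for the $\xi_i$ and for $(1+\varepsilon)\rho$.

Suppose that $\pi$ is $\rho$-competitive, and let $b_k$ be the value of its first $k$ elements. The next lemma shows how light groups keep $\pi$ from using heavier ones. In a ladder, each group is blocked by its predecessor.

\begin{lemma}\label{lem:block}
We have $\rho b_k\ge k$ for $k\le19$. Moreover, let $H$ be a group with $|H|\ge k$. None of the first $k$ elements lies in a group after $H$ if one of the following holds.
\begin{enumerate}
\item[(i)] $\rho b_{k-1}<kd_H$.
\item[(ii)] $H$ starts a ladder. Among the first $k-1$ elements, those in groups before $H$ have a value $v\ge x_0$ with $\rho v<kd_H$, and the number $c$ of the others satisfies $(1+\varepsilon)\rho c<k$.
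\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be the weight of $k$ elements of $H$. Then $f^*(C)\ge kd_H$, and at most $k$ elements fit into $C$. For the last group, this gives the first claim. Any $k$ elements that include one from a group after $H$ weigh more than $C$, which gives (i).

For (ii), suppose that the last group $G$ met by the first $k$ elements comes after $H$. Let $T$ be the last group of the ladder that precedes $G$. All groups from $H$ to $G$ have density at most $(1+\varepsilon)d_T$. Hence $\rho b_{k-1}\le\rho\max\{v,c(1+\varepsilon)d_T\}<kd_T$, which contradicts (i) for $T$.
\end{proof}

By (i) with $k=1$, the solution starts with $G_0$. Below, (i) and (ii) refer to Lemma~\ref{lem:block}, and we use $\rho b_k\ge k$ without further mention.

\begin{proposition}\label{prop:lbI}
If $\rho\ge3$ and \eqref{I} fails, some instance has no $\rho$-competitive solution.
\end{proposition}

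\begin{proof}
If $x_1<1$, no further groups are needed, since $\rho b_1=x_1$. So assume $x_1\ge1$.

If $x_2<4$, use $H_1=[2,\xi_1]$. By (i), the second element lies in $H_1$. Then $\rho b_2<\xi_2/2<2$, a contradiction.

If $x_3<25/2$, use $H_1$ and $H_2=[5,\xi_2]$. Again the second element lies in $H_1$. Since $\rho b_2<\frac35\xi_2$, the third lies in $H_1\cup H_2$ by (i). If it were in $H_2$, we would have $\rho b_3<\max\{\xi_2/2,\xi_3/5\}<3$. So it lies in $H_1$, and $b_4=\xi_1$. By (i), the fourth and fifth elements lie in $H_2$. Then $\rho b_5<\max\{\xi_2,\frac25\xi_3\}<5$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:lbII}
If $8/3\le\rho<3$ and both \eqref{II} and \eqref{III} fail, some instance has no $\rho$-competitive solution.
\end{proposition}

\begin{proof}
All instances in this proof begin with a ladder from $H_1=[3,\xi_1]$. By (ii) with $k=3$ and $c=1$, the second and third elements lie in $H_1$.

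If $x_2<6$, use no other groups. The fourth element lies in $H_1$, since otherwise $\rho b_4\le\rho\max\{\frac23\xi_1,1\}<4$. Then $\rho b_6\le\rho\max\{\xi_1,2\}<6$, a contradiction.

Now let $x_2\ge6$, so that $\xi_1>2$. At least one of the three cases listed below applies, and each implies $x_3<18$. After the ladder, add $F=[5,\frac23\xi_2]$ and $H_2=[7,\xi_2]$, followed by any groups specified in the respective case. Call the groups up to $F$ \emph{small} and the others \emph{large}.

We claim that at most five of the first nine elements lie in small groups. Every small group has value less than $12/\rho$, and $12/\rho>4$. So some large group has five elements among the first twelve. Since $b_9>3$, some group has four elements among the first nine. If this group is $F$, then the first twelve elements include exactly seven from small groups, all among the first nine. This gives $\rho b_{10}\le\rho\max\{\frac8{15}\xi_2,3\}<10$, a contradiction. So the group is large, and the claim follows.

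Since $b_6>2$, some group has three elements among the first six. If it is not $H_1$, it occupies positions $4,5,6$ and is large by the claim. But then $\rho b_4<\frac23\xi_2$, which contradicts (i) for $F$ and $k=5$. So $H_1$ is complete by position $6$, and $b_6=\xi_1$. By (i), none of the first seven elements lies after $H_2$. As $\rho\xi_1<7$, the three of them outside $G_0\cup H_1$ belong to one group. By the claim, this group is $H_2$.

Suppose that exactly $j\ge3$ of the first $k$ elements lie in $H_2$. Then
\[
b_k\le\max\{j\xi_2/7,\ k-4-j\}.
\]
For $(k,j)=(8,3),(11,4),(13,5)$, this is less than $k/\rho$. Applying these in turn shows that at least six of the first $13$ elements lie in $H_2$. If $x_3<17.5$, the pair $(15,6)$ is excluded as well. In that case, $H_2$ is complete by position $15$, and $b_{17}=\xi_2$.

\medskip\noindent\textbf{Case 1: $x_3<17$.}
Then $\rho b_{17}<17$, a contradiction.

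\medskip\noindent\textbf{Case 2: $x_4<324/7$.}
Then $x_3<17.5$. Add $H_3=[18,\xi_3]$. By (i), none of the first $18$ elements lies after $H_3$. Hence $\rho b_{18}<\max\{\xi_3,\frac7{18}\xi_4\}<18$, a contradiction.

\medskip\noindent\textbf{Case 3: $\rho<19/7$ and $x_3<18$.}
Add a ladder from $H_3=[19,\xi_3]$. If only six of the first $16$ elements lie in $H_2$, apply (ii) with $k=17$ and $c\le6$. It yields
\[
\rho b_{16}\le\rho\max\{\tfrac67\xi_2,\tfrac6{19}\xi_3\}<\tfrac67\xi_3<16.
\]
Otherwise, apply (ii) with $k=19$ and $c\le7$. It yields $\rho b_{18}\le\rho\max\{\xi_2,\frac7{19}\xi_3\}<\xi_3<18$. Both are contradictions.
\end{proof}

\begin{proposition}\label{prop:lbIII}
If $\rho<8/3$, some instance with $M=1$ has no $\rho$-competitive solution.
\end{proposition}

\begin{proof}
We may assume $\rho>5/2$. Note that $x_2<7.2$ and $x_3<512/27<19$. Use $H_1=[3,\xi_1]$, followed by a ladder from $H_2=[8,\xi_2]$. As $b_2=1$, the second and third elements lie in $H_1$ by (i).

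If $H_1$ is not complete by position $5$, then (ii) with $k=6$ and $c=2$ puts the fourth and fifth elements in $H_2$. This gives $\rho b_5<\max\{\frac23\xi_2,\frac14\xi_3\}<5$, which is impossible. So $H_1$ is complete by position $5$. By (ii) with $k=8$ and $c=3$, four of the first eight elements lie in $H_2$.

If exactly $j\ge4$ of the first $k$ elements lie in $H_2$, then
\[
\rho b_k\le\max\{19j/8,\ \rho(k-4-j)\}.
\]
This is less than $k$ for $(k,j)=(10,4),(12,5),(15,6),(17,7),(19,8)$. The first four pairs force $H_2$ to be complete by position $17$, and the last gives a contradiction.
\end{proof}

A $1$-bounded objective is $M$-bounded for every $M\ge1$. Thus Propositions~\ref{prop:lbI}, \ref{prop:lbII}, and~\ref{prop:lbIII} complete the proof of Theorem~\ref{thm:main}.

\section{Application to flows}\label{sec:flows}

Consider parallel edges between two vertices, with construction costs $w(e)$, resistances $\beta(e)>0$, and capacities $u(e)\in[1,M]$. Let $\psi$ be a continuous, strictly increasing, unbounded potential-loss function with $\psi(0)=0$. A potential difference $\Delta\ge0$ sends the flow $\psi^{-1}(\Delta/\beta(e))$ over edge $e$, and edges whose capacity would be exceeded are switched off. Let $f(S)$ be the largest total flow on $S$ over all $\Delta$. This objective is monotone and fractionally subadditive, with $f(\{e\})=u(e)$~\cite[Section~4]{DKLW}.

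\begin{corollary}
The incremental potential-based flow problem on parallel edges admits a $\rho^*(M)$-competitive solution. For $M>54/25$, this is best possible, even for $\psi(x)=x$.
\end{corollary}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:main}. For $M>54/25$, we have $\rho^*(M)>3$. Let $3\le\rho<\rho^*(M)$, and take the instance of Proposition~\ref{prop:lbI}. All its densities lie in $[x_0,1]$. We realize it with geometrically spaced resistances, following~\cite{DKLW}: each element of $G_l$ becomes an edge of the same weight, with capacity $d_{G_l}$ and resistance $\eta^l$.

Every group is saturated by some potential difference. For any potential difference, the feasible edges outside the last feasible group carry at most $\eta$ each. Hence the flow objective tends to the objective of the instance as $\eta\to0$. Each of the finitely many orderings violates $\rho$-competitiveness by a strict inequality, and this persists for small $\eta>0$. Multiplying the capacities by $M$ puts them in $[1,M]$.
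\end{proof}

\end{document}
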